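\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\FirstFit}{\textup{\textsc{First-Fit}}}
\newcommand{\NextFit}{\textup{\textsc{Next-Fit}}}
\newcommand{\AnyFit}{\textup{\textsc{Any-Fit}}}
\newcommand{\SealingFit}{\textup{\textsc{Sealing-Fit}}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\LB}{\mathrm{LB}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\old}{old}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cost}{cost}

\title{The Competitive Ratio of Non-Clairvoyant\\ MinUsageTime Dynamic Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{MinUsageTime dynamic bin packing}, also known as renting servers in the cloud. Items arrive and depart over time. Each must be placed in a unit-capacity bin on arrival, before its departure time is known, and every bin is paid for as long as it is nonempty. If $\mu$ is the ratio of the longest to the shortest duration, the best deterministic competitive ratio was known to lie between $\mu$ and $\mu+2$, and the ratio of \FirstFit{} between $\mu+1$ and $\mu+3$.

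We close both gaps for large $\mu$. Our main result is that the best deterministic competitive ratio is $\mu+\mu^{-\Theta(\mu^2)}$, and that it is strictly larger than $\mu$ for every $\mu$. An algorithm that knows nothing about the durations achieves $\mu+2^{-\Omega(\mu)}$. In addition, \FirstFit{} has competitive ratio exactly $\mu+1$ for every $\mu\ge 11$, and is therefore optimal in the \AnyFit{} class for these values.
\end{abstract}

\section{Introduction}

\emph{Dynamic bin packing} is a basic model for allocating resources to temporary jobs. Items with sizes in $(0,1]$ arrive over time, stay for a while, and leave. An arriving item must be placed at once in a unit-capacity bin, where it remains until it departs. The classical objective is the maximum number of bins in use at any time~\cite{CGJ83}. Li, Tang, and Cai~\cite{LTC14} introduced the \emph{MinUsageTime} objective, which is the sum over all bins of the time during which the bin is nonempty. It models pay-as-you-go cloud computing: bins are rented servers, items are jobs or virtual machines, and the objective is the bill.

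We consider the original, \emph{non-clairvoyant} version, in which the algorithm learns the duration of an item only when the item departs. The relevant parameter is the ratio $\mu$ of the longest to the shortest duration. Let $R(\mu)$ be the infimum of the competitive ratios of deterministic algorithms, which may know $\mu$. An adversary can release many tiny items and then keep one of them alive in each bin, which shows that $R(\mu)\ge\mu$~\cite{LTC14,KL15}. For the \AnyFit{} class, whose members open a bin only when the item fits in no open bin, the lower bound rises to $\mu+1$~\cite{LTC16}.

A sequence of papers has approached these bounds from above. The bound for \FirstFit{} went from $2\mu+13$~\cite{LTC14} to $\mu+4$~\cite{TLRC16} and then to $\mu+3$~\cite{RTLC17,Ren18}. For known $\mu$, a modification of \FirstFit{} achieves $\mu+8$~\cite{LTC14}, and a modification of \NextFit{} by Kamali and L\'opez-Ortiz achieves $\mu+2$~\cite{KL15}. As far as we know, $\mu+3$ and $\mu+2$ are still the best bounds; see~\cite{LMNP24,LT26} for recent accounts. Masoori, Narayanan, and Pankratov~\cite{MNP21} raised the problem of reducing or eliminating the additive terms in the analyses of \FirstFit{} and \NextFit{}, and made progress for $\mu=1$. They also showed that \FirstFit{} has ratio at least $68/27>2.5$ in that case, so the formula $\mu+1$ cannot hold for all~$\mu$.

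Two related settings behave differently. If durations are revealed on arrival, the optimal ratio is $\Theta(\sqrt{\log\mu})$~\cite{AV19}. If sizes are $d$-dimensional vectors, the non-clairvoyant bounds of Murhekar et al.~\cite{MAMR23} place \FirstFit{} between $(\mu+1)d$ and $(\mu+2)d+1$.

\subparagraph*{Our Results.}
We determine how much an online algorithm must lose beyond the factor $\mu$:
\[
  R(\mu)=\mu+\mu^{-\Theta(\mu^2)}\qquad\text{as }\mu\to\infty .
\]
In Section~\ref{sec:SF}, we analyze a new algorithm, \SealingFit{}. For $\mu\ge66$, its competitive ratio is at most $\mu+\mu^{-\mu^2/1000}$, and a version that is not given $\mu$ has ratio at most $\mu+2^{-\mu/7}$ (Theorem~\ref{thm:SF}). The algorithm stops using a bin once the free space is at most a fixed multiple of the smallest item in the bin. Any item that keeps such a bin open for long is then large enough to pay for the wasted space.

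In Section~\ref{sec:FF}, we show that the ratio of \FirstFit{} is exactly $\mu+1$ for $\mu\ge11$ (Theorem~\ref{thm:FF}). Earlier analyses compare one part of the cost with the total volume of the items and another with the time during which items are present, and add the two ratios. Both of our upper bounds avoid this loss by showing that the two comparisons cannot be tight together.

In Section~\ref{sec:GLB}, we prove that $R(\mu)\ge\mu+(4\mu)^{-107\mu^2}$ for every $\mu\ge1$ (Theorem~\ref{thm:GLB}). Thus the known lower bound $\mu$ is never attained, and the error term of \SealingFit{} is optimal up to the constant in the exponent. The exact ratios for small $\mu$ remain open.

\section{Preliminaries}

An input $I$ is a finite sequence of items. Item $p$ has size $s(p)\in(0,1]$ and is \emph{present} during $[a(p),e(p))$. We scale time so that every \emph{duration} $d(p)=e(p)-a(p)$ lies in $[1,\mu]$. At each time, departures are processed first, and arrivals are then processed one at a time. A bin is \emph{open} from its first item until it becomes empty, and is not used afterwards. Its \emph{load}, the total size of its present items, may never exceed $1$. We identify a bin $B$ with the set of all items it ever receives, and write $\cost(B)$ for the length of time it is open. The cost of a packing is the total cost of its bins.

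The \emph{competitive ratio} of $\ALG$ is the supremum of $\ALG(I)/\OPT(I)$ over these inputs, where $\OPT(I)$ is the optimal offline cost. The offline algorithm is often allowed to repack items. Our upper bounds hold even if it may repack, and our lower bounds hold even if it may not. Allowing an additive constant changes nothing either, since a lower-bound construction can be restarted after all its items have left.

\subparagraph*{A Simple Bound on OPT.}
For a set $J$ of items, let
\[
 s(J)=\sum_{p\in J}s(p),\qquad \vol(J)=\sum_{p\in J}s(p)d(p),\qquad \old(J)=\vol(J)-s(J).
\]
Thus $\old(J)$ is the volume that the items occupy after their first unit of time. We write $|X|$ for the length of a set $X$ of times, and $y^+=\max\{y,0\}$. Let $\ell(t)$ be the total size of the items present at time $t$, let $T=\{t:\ell(t)>0\}$, and put
\[
 \spn(I)=|T|,\qquad \LB(I)=\int_T\max\{1,\ell(t)\}\,dt .
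\]
Every packing uses at least $\max\{1,\ell(t)\}$ bins at each $t\in T$, which gives the following standard bound (see, e.g.,~\cite{MAMR23}).

\begin{lemma}\label{lem:LB}
$\OPT(I)\ge\LB(I)\ge\max\{\vol(I),\spn(I)\}$.
\end{lemma}

\subparagraph*{Algorithms.}
\FirstFit{} ($\FF$) places each item in the oldest open bin that has room for it, and opens a bin if there is none.

\SealingFit{} ($\SF_{K,c}$) has an integer parameter $K$ and a real parameter $c$; see Algorithm~\ref{alg:SF}. It keeps $K$ \emph{reserve bins}. Some of them may be unopened, in which case they cost nothing, and a reserve bin that becomes empty is replaced by an unopened one. Items of size at most $1/2$ that fit in no reserve bin are \emph{overflow items}, and are packed in \emph{phases}. For an overflow bin $B$, let $g(B)=1-s(B)$ be its \emph{gap} and let $x(B)$ be the size of its smallest item; during the execution, these refer to the items received so far. The algorithm never looks at the clock. Using general-purpose bins until the load justifies specialized ones is an idea that also appears in the clairvoyant algorithm of Azar and Vainstein~\cite{AV19}.

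\begin{algorithm}[t]
\caption{\SealingFit{} with parameters $K$ and $c$}\label{alg:SF}
\begin{algorithmic}[1]
\Statex \textbf{When an item $p$ arrives:}
\If{$s(p)>1/2$}
  \State Place $p$ in a new bin that receives no other item.
\ElsIf{$p$ fits in one of the $K$ reserve bins}
  \State Place $p$ in such a bin.
\Else
  \State If no phase is running, start a phase with an empty list of bins.
  \State Place $p$ in the first listed bin with room for it, appending a new bin if necessary.
  \State Let this bin $B$ be the $j$-th bin opened in the phase.
  \If{$g(B)\le c\,x(B)$ or $g(B)\le (j+1)^{-2}$}
    \State \emph{Seal} $B$, that is, delete it from the list.
  \EndIf
\EndIf
\Statex \textbf{When an overflow item of the running phase departs:}
\State End the phase and discard its list.
\end{algorithmic}
\end{algorithm}

\section{Sealing-Fit}\label{sec:SF}

\begin{theorem}\label{thm:SF}
If $32\le K\le\mu/2-1$ and $2\le c\le\mu/4$, then $\SF_{K,c}$ has competitive ratio at most $\mu+2c^{-K\mu/200}$. In particular, for every $\mu\ge66$, the ratio of $\SF_{32,2}$ is at most $\mu+2^{-\mu/7}$, and $R(\mu)\le\mu+\mu^{-\mu^2/1000}$.
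\end{theorem}

As in the analysis of \NextFit{} in~\cite{KL15}, we divide the life of an overflow bin into the period in which it receives items and the period after that. The first periods are cheap because the list is short. The second periods are almost entirely paid for by the items in the bins. Finally, the remaining cost is paid for by volume in the reserve bins and by the times at which no overflow item has recently arrived.

Fix an input $I$ and parameters as in the theorem, so that $\mu\ge66$. Put $z=K\mu/200$. Let $I_{\mathrm{big}}$, $I_{\mathrm{res}}$, and $O$ be the items larger than $1/2$, the items in reserve bins, and the overflow items, respectively. Let
\[
 Y=\bigcup_{p\in O}\,[a(p),a(p)+1)\subseteq T .
\]

\begin{lemma}\label{lem:list}
Suppose that, after an event at time $t$ has been processed, the list is $B_1,\dots,B_q$. Then $g(B_{k+1})>c\,g(B_k)$ for all $k<q$. Consequently, $\sum_k g(B_k)\le2$, every listed bin except the last has load greater than $1/2$, and
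\[
 q\le 7+2z+2c^{-z}\max\{1,\ell(t)\}.
\]
\end{lemma}
\begin{proof}
Assume $q\ge1$. All items of the running phase are still present, so gaps have only decreased. No item of $B_{k+1}$ fitted in $B_k$, and hence $x(B_{k+1})>g(B_k)$. Since $B_{k+1}$ is not sealed, $g(B_{k+1})>c\,x(B_{k+1})>c\,g(B_k)$. The first two consequences follow from $g(B_q)<1$ and $c\ge2$.

Let $m$ be the number of bins opened so far in the phase, and let $h=\max\{1,\ell(t)\}$. Since $g(B_1)>(m+1)^{-2}$, we have $c^{q-1}<(m+1)^2$. A bin sealed by the first condition satisfies $1-s(B)\le c\,s(B)$, and a bin sealed by the second has $s(B)\ge3/4$. Thus every bin of the phase other than $B_q$ has load at least $1/(c+1)$. It follows that $m+1\le(c+3)h\le c^3h$, and so $q\le7+2\log_c h$. Finally, $\log_c h=z+\log_c(c^{-z}h)\le z+c^{-z}h$.
\end{proof}

For an overflow bin $B$, let $W(B)$ be the time between its first and last arrivals, and let $D(B)$ be the largest duration of its items. Then $\cost(B)\le W(B)+D(B)$. The sums in the next two lemmas range over all overflow bins.

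\begin{lemma}\label{lem:W}
$\sum_B W(B)\le(7+2z)|Y|+2c^{-z}\LB(I)+\spn(I)+2\old(O)$.
\end{lemma}
\begin{proof}
Let $q(t)$ be the length of the list after all events up to time $t$, with $q(t)=0$ if no phase is running. A bin stays listed until its last arrival, so $\sum_BW(B)\le\int_Tq(t)\,dt$. By Lemma~\ref{lem:list}, the integral over $Y$ is at most $(7+2z)|Y|+2c^{-z}\LB(I)$.

If $t\in T\setminus Y$, then every item in a listed bin has been present for at least one unit of time. Let $\ell'(t)$ be the total size of the items $p\in O$ with $a(p)+1\le t<e(p)$. Lemma~\ref{lem:list} gives $q(t)\le1+2\ell'(t)$, and the integral of $\ell'$ over all times is $\old(O)$.
\end{proof}

\begin{lemma}\label{lem:D}
$\sum_B D(B)\le\mu\,s(O)+(\mu/2-2)\old(O)+3\mu|Y|$.
\end{lemma}
\begin{proof}
First consider a bin whose final contents satisfy $g(B)\le c\,x(B)$. We claim that, for every $D\in[1,\mu]$,
\[
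 D\le\mu\,s(B)+(\mu/2-2)\,x(B)\,(D-1).
\]
Both sides are affine in $D$, so it suffices to check the endpoints. For $D=1$, use $s(B)\ge1/(c+1)\ge1/\mu$. For $D=\mu$, use $\mu\,g(B)\le\mu^2x(B)/4\le(\mu/2-2)(\mu-1)x(B)$. Since $\old(B)\ge x(B)(D(B)-1)$, we obtain $D(B)\le\mu\,s(B)+(\mu/2-2)\old(B)$.

Every other bin satisfies $D(B)\le\mu=\mu\,s(B)+\mu\,g(B)$. Such a bin is either sealed by the second condition or still listed when its phase ends. By Lemma~\ref{lem:list}, the total gap of these bins in one phase is at most $\sum_{j\ge1}(j+1)^{-2}+2\le3$. A phase that starts at time $t$ lasts at least until $t+1$, and $[t,t+1)\subseteq Y$. Hence there are at most $|Y|$ phases, and the lemma follows.
\end{proof}

The term $\mu\,s(O)$ is the main part of the cost. All other terms, except $2c^{-z}\LB(I)$, will be charged to
\[
 \Delta=\LB(I)-s(O).
\]

\begin{lemma}\label{lem:Delta}
$\Delta\ge\spn(I)-|Y|$ and $\Delta\ge\vol(I_{\mathrm{big}})+\old(O)+K|Y|/4$.
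\end{lemma}
\begin{proof}
The first bound follows from $\int_Y\ell(t)\,dt\ge s(O)$. For the second, Lemma~\ref{lem:LB} gives $\Delta\ge\vol(I_{\mathrm{big}})+\old(O)+\vol(I_{\mathrm{res}})$. For each $t\in Y$, an overflow item arrived in $(t-1,t]$, and at that moment every reserve bin had load greater than $1/2$. Thus the items $p\in I_{\mathrm{res}}$ with $t\in[a(p),e(p)+1)$ have total size at least $K/2$. Integrating over $Y$ yields
\[
 K|Y|/2\le\sum_{p\in I_{\mathrm{res}}}s(p)(d(p)+1)\le2\vol(I_{\mathrm{res}}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SF}]
The reserve bins cost at most $K\spn(I)$, and the bins of $I_{\mathrm{big}}$ cost at most $2\vol(I_{\mathrm{big}})$. By Lemma~\ref{lem:Delta}, $(K+1)\spn(I)\le(\mu/2)(\Delta+|Y|)$. Together with Lemmas~\ref{lem:W} and~\ref{lem:D}, this gives
\begin{align*}
 \SF_{K,c}(I)\le{}&\mu\,s(O)+2c^{-z}\LB(I)+\frac{\mu}{2}\Delta\\
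 &+\Big[2\vol(I_{\mathrm{big}})+\frac{\mu}{2}\old(O)+\Big(\frac{7\mu}{2}+7+2z\Big)|Y|\Big].
\end{align*}
Since $K\ge32$ and $K\mu\ge2112$, the coefficient of $|Y|$ is at most $(\frac7{64}+\frac7{2112}+\frac1{100})K\mu\le K\mu/8$. By Lemma~\ref{lem:Delta}, the bracket is therefore at most $\mu\Delta/2$. Hence $\SF_{K,c}(I)\le(\mu+2c^{-z})\LB(I)$.

For $K=32$ and $c=2$, the error term is $2^{1-4\mu/25}\le2^{-\mu/7}$. For $K=\lfloor\mu/2\rfloor-1\ge0.46\mu$ and $c=\mu/4\ge\sqrt\mu$, it is at most $2\mu^{-0.00115\mu^2}\le\mu^{-\mu^2/1000}$.
\end{proof}

\section{First-Fit}\label{sec:FF}

\begin{theorem}\label{thm:FF}
For every $\mu\ge11$, \FirstFit{} has competitive ratio exactly $\mu+1$.
\end{theorem}

The lower bound is due to Li, Tang, and Cai~\cite{LTC16}; here is a short instance. Let $N\ge3$ and $\varepsilon=1/N^2$. At time $0$, release items of sizes $1-i\varepsilon$, for $i=1,\dots,N$, with duration $1$. At time $1-\varepsilon$, release items of sizes $\varepsilon,2\varepsilon,\dots,N\varepsilon$, in this order, with duration $\mu$. Then $\FF$ pays $N(\mu+1-\varepsilon)$, while $\OPT$ pays at most $N+\mu$. The ratio tends to $\mu+1$ as $N\to\infty$.

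The upper bound has three steps. First, we classify the bins open at a given time. Second, we charge their cost to the items, so that only certain \emph{expensive} items pay more than $7$ times their volume. Third, we show that $\LB(I)$ is at least the total size of the expensive items \emph{plus} the whole span. Paying for a bin through the load of an older bin, with the lifetimes of items artificially extended, is familiar from earlier analyses~\cite{TLRC16,RTLC17,MAMR23}; the improvement comes from the last two steps.

Fix $\mu\ge11$ and the $\FF$ packing of an input $I$. At each time, the four oldest open bins (or all of them, if there are fewer) are \emph{senior}, and the others are \emph{junior}. A senior bin stays senior until it closes. Let $\beta(B)$ be the time at which $B$ becomes senior, or its closing time if it never does. An item is \emph{small} if its size is at most $1/4$. Define
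\[
 L(p)=\begin{cases}(\mu+1)(1-s(p))-1&\text{if $p$ is small,}\\ 1&\text{otherwise,}\end{cases}
 \qquad \rho(p)=a(p)+L(p).
\]
Note that $L(p)\ge2$ for small $p$. A present item $p$ is \emph{fresh} before time $\rho(p)$ and \emph{stale} from then on. The time for which it is stale is
\begin{equation}\label{eq:stale}
 (d(p)-L(p))^+\le4s(p)(d(p)-1).
\end{equation}
This is clear if $p$ is not small. If $p$ is small, the left side is convex in $d(p)$, vanishes at $d(p)=1$, and equals $(\mu+1)s(p)\le4s(p)(\mu-1)$ at $d(p)=\mu$.

A small item $y$ \emph{passes} a bin $B$ if $B$ is open and junior when $y$ arrives and $y$ is placed in a bin opened after $B$. We then call the arrival of $y$ \emph{critical}. At that moment, $B$ and each of the four senior bins have load greater than $1-s(y)\ge3/4$.

A bin $B$ that is junior at time $t$ is
\begin{itemize}
\item \emph{stale} at $t$ if all its present items are stale;
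\item \emph{heavy} at $t$ if the items $p\in B$ with $t\in[a(p),e(p)+1)$ have total size greater than $1/2$;
\item \emph{covered} at $t$ if $t\in[a(y),\rho(y))$ for some item $y$ that passes $B$.
\end{itemize}

\begin{lemma}\label{lem:snapshot}
At any time $t$, at most one junior bin is neither stale, nor heavy, nor covered.
\end{lemma}
\begin{proof}
Suppose that $B$ and $B'$ are two such bins, with $B$ older. Some $y\in B'$ is fresh at $t$. When $y$ arrived, $B$ was open and junior, and $y$ did not fit in it. If $t<a(y)+1$, then both $s(y)$ and the load of $B$ at that moment are at most $1/2$, because neither bin is heavy at $t$. But then $y$ would have fitted. Hence $a(y)+1\le t<\rho(y)$, which implies that $y$ is small. So $y$ passes $B$ and $B$ is covered at $t$, a contradiction.
\end{proof}

Let $U(B)$ be the set of times at which $B$ is junior and is heavy or covered. Call $p\in B$ \emph{expensive} if it is present at the time of some critical arrival and $e(p)\le\beta(B)$. Let $E$ be the set of all expensive items.

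\begin{lemma}\label{lem:charge}
For every bin $B$,
\[
 |U(B)|\le\sum_{p\in B\setminus E}2s(p)(d(p)+1)+\sum_{p\in B\cap E}s(p)\big(\mu+1+3(d(p)-1)\big).
\]
\end{lemma}
\begin{proof}
Write $\beta=\beta(B)$. We select a possibly empty sequence of items that pass $B$. Let $y_1$ be one with the largest $\rho$. Given $y_k$, let $y_{k+1}$ be one with the largest $\rho$ among those arriving no later than $a(y_k)-2$, and stop if there is none. Put $t_k=a(y_k)$, $\rho_k=\rho(y_k)$, and $t_0=\beta+1$. The candidate sets are nested, so $\rho_1\ge\rho_2\ge\cdots$. Define the \emph{zones}
\[
 Z_k=\big[\,t_k-1,\ \min\{\rho_k,\,t_{k-1}-1\}\big).
\]
They are pairwise disjoint and lie before $\beta$. Moreover,
\begin{equation}\label{eq:zones}
 \text{every $t<\beta$ with $t\in[t_k-1,\rho_k)$ for some $k\ge1$ lies in a zone.}
\end{equation}
Indeed, take the smallest $j\ge1$ with $t\ge t_j-1$. Then $j\le k$, so $t<\rho_j$, and also $t<t_{j-1}-1$. Thus $t\in Z_j$.

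Let $H$ be the set of times outside all zones at which $B$ is junior and heavy. We claim that $U(B)\subseteq H\cup\bigcup_kZ_k$. Suppose that $B$ is covered at $t$ because of $y$. Take the smallest $k\ge1$ with $a(y)>t_k-2$, which exists because the selection stopped. Then $y$ was a candidate when $y_k$ was chosen, so $t<\rho(y)\le\rho_k$. If $t\ge t_k-1$, then $t$ lies in a zone by~\eqref{eq:zones}. Otherwise $t<a(y)+1$, and the items that were in $B$ when $y$ arrived make $B$ heavy at $t$. This proves the claim.

Let $S_k$ be the set of items present in $B$ when $y_k$ arrived, so that $s(S_k)>1-s(y_k)\ge3/4$. Charge each $p\in S_k$ at rate $1/s(S_k)\le4/3$ during $Z_k$. Also charge each $p\in B$ at rate $2$ during $H\cap[a(p),e(p)+1)$. Let $\gamma(p)$ be the total charge of $p$. At each time in $H$ or in a zone, the rates weighted by item sizes sum to at least $1$. Hence
\[
 |U(B)|\le\sum_{p\in B}s(p)\gamma(p).
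\]
No item is ever charged at a rate above $2$.

Fix $p\in B$, with arrival $a$, departure $e$, and duration $d$. If $p$ belongs to no $S_k$, it is charged only during $[a,e+1)$. If $e>\beta$, it is charged only during $[a-1,\beta)$. In both cases $\gamma(p)\le2(d+1)\le\mu+1+3(d-1)$, which suffices whether or not $p$ is expensive.

In the remaining case $p$ is expensive. Let $t_j\le t_i$ be the earliest and the latest of the times $t_k$ with $p\in S_k$. Put $u=t_j-a$, $v=t_i-t_j$, and $w=e-t_i$, so that $u+v+w=d$. By~\eqref{eq:zones}, $H$ is disjoint from every interval $[t_k-1,t_k+2)$. We split the charge of $p$ into three periods.
\begin{itemize}
\item Before $t_j-1$, only $H$ contributes, and the charge is at most $2(u-1)^+$.
\item The period $[t_j-1,t_i-1)$ is empty if $v=0$. Otherwise $v\ge2$, and the rate is at most $4/3$ during the first two units. The charge is then at most $8/3+2(v-2)\le3(v-1)$.
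\item From $t_i-1$ on, the only zone charged to $p$ is $Z_i$. Since $|Z_i|\le L(y_i)+1\le(\mu+1)s(S_i)$, it contributes at most $\mu+1$. The set $H$ contributes only during $[t_i+2,e+1)$, and hence at most $2(w-1)^+$.
\end{itemize}
As $(u-1)^++(v-1)^++(w-1)^+\le d-1$, we conclude that $\gamma(p)\le\mu+1+3(d-1)$.
\end{proof}

\begin{lemma}\label{lem:span}
$s(E)+\spn(I)\le\LB(I)$.
\end{lemma}
\begin{proof}
Let $X$ be the union of the intervals $(t-1,t+1)$ over the times $t$ of critical arrivals. For an item $p$, let $\lambda(p)=|X\cap[a(p),e(p))|$. If $p$ is present at such a time, then $\lambda(p)\ge1$, because $d(p)\ge1$.

Let $Q$ be the set of items that are present in a senior bin at some critical arrival. An expensive item is never present in a senior bin, so $Q\cap E=\emptyset$. For $p\in Q$, let $X_p=X\cap(a(p)-1,e(p)+1)$. Then $|X_p|\le\lambda(p)+2\le3\lambda(p)$. At each critical arrival, the senior bins have total load greater than $3$. Therefore, for each $t\in X$, the items $p\in Q$ with $t\in X_p$ have total size at least $3$, and so
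\[
 3|X|\le\sum_{p\in Q}s(p)|X_p|\le3\sum_{p\in Q}s(p)\lambda(p).
\]
It follows that $\int_X\ell(t)\,dt\ge\sum_{p\in E\cup Q}s(p)\lambda(p)\ge s(E)+|X|$. The times in $T\setminus X$ contribute at least $\spn(I)-|X|$ more to $\LB(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FF}]
The senior bins and the one exceptional bin of Lemma~\ref{lem:snapshot} cost at most $5\spn(I)$ in total. By~\eqref{eq:stale}, the total time for which bins are stale is at most $\sum_p4s(p)(d(p)-1)$. Adding the bound of Lemma~\ref{lem:charge} for every bin, we get
\begin{align*}
 \FF(I)&\le5\spn(I)+\sum_{p\notin E}s(p)(6d(p)-2)+\sum_{p\in E}s(p)(7d(p)+\mu-6)\\
 &\le7\vol(I)+(\mu-6)\big(\spn(I)+s(E)\big),
\end{align*}
where we used $\mu-6\ge5$. By Lemmas~\ref{lem:LB} and~\ref{lem:span}, this is at most $(\mu+1)\LB(I)\le(\mu+1)\OPT(I)$.
\end{proof}

\section{General Lower Bound}\label{sec:GLB}

We now show that the error term in Theorem~\ref{thm:SF} is unavoidable. As in~\cite{LTC14,KL15}, the adversary releases all items before the first departure and then keeps one item alive in each bin. To match the ratio $\mu$, an algorithm would have to fill its bins both almost completely and almost instantly. We use $n=\Theta(\mu^2)$ sizes, all powers of $1/M$, to prevent it from doing both.

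If the smallest item in a bin is unique, then divisibility leaves a gap much larger than that item. Only items that are no larger can repair this. So whenever an item is a smallest one in the bin that receives it, the adversary lets this bin \emph{lock} the size, and withholds that size for a while. The algorithm must then either accept the gap or spend time on the bin. The clock advances only when all $n$ sizes are locked, so $n$ bins are making this loss at every moment. Letting the algorithm's response decide the role of an item is a known device; it is used for sizes in~\cite{BBDEL21} and for deadlines in~\cite{CHIY26}.

The adversary is given in Algorithm~\ref{alg:adv}. All arrivals lie in $[0,1)$, so the durations fixed in the last line do not affect any decision of $\ALG$.

\begin{algorithm}[t]
\caption{Adversary against a deterministic algorithm $\ALG$}\label{alg:adv}
\begin{algorithmic}[1]
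\State Let $M=\lceil3\mu\rceil$ and $n=\lceil52\mu^2\rceil$.
\State For each \emph{level} $i=n+1,\dots,2n$, let $x_i=M^{-i}$ and $w_i=2\mu^2x_i$.
\State Set $t\gets0$, with all levels unlocked.
\While{$t<1$}
  \State Remove the locks that expire at time $t$.
  \While{some level $i$ is unlocked}
    \State Release an item of size $x_i$ at time $t$, and let $B$ be the bin chosen by $\ALG$.
    \If{$B$ contains no item smaller than $x_i$}
      \State Call the item a \emph{record}, and cancel the lock held by $B$, if any.
      \State Give $B$ a lock on level $i$ that expires at time $t+w_i$.
    \EndIf
  \EndWhile
  \State Set $t$ to the earliest expiry time of a current lock.
\EndWhile
\State Give duration $\mu$ to the last record of each bin, and duration $1$ to all other items.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:finite}
The adversary terminates, and $\ALG$ opens at most $M^{2n+1}/2$ bins.
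\end{lemma}
\begin{proof}
Consider any point of the construction. The locks on level $i$ that have been created and not cancelled (including those that have expired) start in $[0,1)$, at least $w_i$ apart. So there are at most $\lceil1/w_i\rceil\le M^i$ of them. The first item of a bin is a record, and the most recent lock of a bin has not been cancelled. Hence there are at most $\sum_{i=n+1}^{2n}M^i\le\frac32M^{2n}\le M^{2n+1}/2$ bins. Each holds at most $M^{2n}$ items, so the numbers of items and of locks are finite. Every iteration of the outer loop after the first removes a lock.
\end{proof}

Let $I$ be the resulting input.

\begin{lemma}\label{lem:alg}
$\ALG(I)\ge\mu\vol(I)+n/4$.
\end{lemma}
\begin{proof}
Let $\Lambda(B)$ be the length of time within $[0,1)$ during which $B$ holds a lock. Whenever the clock advances, there are exactly $n$ locks, held by distinct bins. Thus $\sum_B\Lambda(B)=n$, and it suffices to prove $\cost(B)-\mu\vol(B)\ge\Lambda(B)/4$ for every bin $B$.

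Let the last record of $B$ have level $i$ and arrive $W$ time units after $B$ is opened. Then $x_i$ is the smallest size in $B$, and $\Lambda(B)\le W+w_i$. We have $\cost(B)\ge W+\mu$ and $\vol(B)=s(B)+(\mu-1)x_i$, so
\begin{equation}\label{eq:loss}
 \cost(B)-\mu\vol(B)\ge W+\mu(1-s(B))-\mu(\mu-1)x_i .
\end{equation}

Suppose that $B$ has exactly one item of size $x_i$. All its other sizes, and the capacity $1$, are multiples of $Mx_i$. Hence $1-s(B)+x_i$ is a positive multiple of $Mx_i$, and $1-s(B)\ge(M-1)x_i$. The right side of~\eqref{eq:loss} is at least $W+\mu(M-\mu)x_i\ge W+w_i\ge\Lambda(B)$.

Suppose instead that $B$ has at least two items of size $x_i$. All of them are records. The lock created by the first could only be cancelled by another item of size $x_i$, and no such item is released while the lock is held. So this lock runs until it expires, and $W\ge w_i$. The right side of~\eqref{eq:loss} is at least $W-w_i/2\ge(W+w_i)/4\ge\Lambda(B)/4$.
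\end{proof}

The offline packing uses the well-known fact that divisible sizes can be packed without waste in decreasing order~\cite{CGJ87}.

\begin{lemma}\label{lem:opt}
$\OPT(I)\le\vol(I)+12\mu$, even without repacking.
\end{lemma}
\begin{proof}
Let $J$ be the set of items of one duration $d\in\{1,\mu\}$. We pack $J$ in rounds. In each round, scan the unpacked items in arrival order and cut them into blocks, ending a block as soon as its total size reaches $1$. The last block may have total size less than $1$; in that case it gets a bin of its own. Every other block has total size in $[1,1+M^{-n-1})$. Sort such a block by nonincreasing size. Each size divides both $1$ and the sum of the preceding sizes, so some prefix has total size exactly $1$. Pack this prefix in one bin and leave the rest for the next round.

A round reduces the unpacked total size by a factor of at least $M^{n+1}$. By Lemma~\ref{lem:finite}, $s(J)<M^{2n+2}$, so less than $1$ remains after two rounds, and the third round packs everything. Thus at most three bins are not full, and at most $s(J)+3$ bins are used. A bin costs at most $d$ plus the time between the first and last arrivals in its block, and these times sum to at most $1$ in each round. The cost for $J$ is therefore at most $\vol(J)+3d+3$. Summing over the durations gives $\OPT(I)\le\vol(I)+3\mu+9\le\vol(I)+12\mu$.
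\end{proof}

\begin{theorem}\label{thm:GLB}
For every $\mu\ge1$, every deterministic online algorithm has competitive ratio at least $\mu+(4\mu)^{-107\mu^2}$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:alg} and~\ref{lem:opt},
\[
 \ALG(I)-\mu\,\OPT(I)\ge n/4-12\mu^2\ge\mu^2 .
\]
Every bin of $\ALG$ costs at most $\mu+1\le2\mu$, so Lemma~\ref{lem:finite} gives $\OPT(I)\le\ALG(I)\le\mu M^{2n+1}$. Hence $\ALG(I)/\OPT(I)\ge\mu+M^{-(2n+1)}$. Finally, $M\le4\mu$ and $2n+1\le107\mu^2$.
\end{proof}

\section{Further Directions}

The main remaining case is that of small $\mu$. We have not optimized the thresholds $11$ and $66$, and it would be interesting to find the smallest $\mu$ from which \FirstFit{} has ratio $\mu+1$. By~\cite{MNP21} and Theorem~\ref{thm:FF}, it lies between $41/27$ and $11$.

Two questions concern the error term. Can an algorithm that does not know $\mu$ achieve $\mu+\mu^{-\Omega(\mu^2)}$, rather than $\mu+2^{-\Omega(\mu)}$? And can a randomized algorithm achieve ratio $\mu$ for large $\mu$? The adversary of Section~\ref{sec:GLB} needs to see where each item is placed, so it does not rule this out.

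\end{document}
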